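\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\se}{s_{\mathrm e}}
\newcommand{\sd}{s_{\mathrm d}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}
\title{The Price of Finite Memory and Finite Delay\\ in Lossy Source Coding}
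\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast finite--state source codes can approach the
distortion--rate function. Consider any finite--alphabet memoryless source, any
finite distortion measure, and a noiseless channel whose rate lies strictly
between the two ends of the rate--distortion curve. We show that the least
distortion attainable with $\se$ encoder states, $\sd$ decoder states and delay
$d$ exceeds the Shannon limit by
\[
\Theta\left(\frac{\ln\ln\se}{\ln\se}+\frac{1}{\ln^2\sd}+\frac{\ln d}{d}\right).
\]
Thus no sequential scheme improves on the order of block codes in encoder memory
or in delay, while the decoder needs only about the square root of the memory of
the encoder. Under a nondegeneracy condition we also find the exact coefficient
of $1/\ln^2\sd$, which gives the asymptotic performance of the best trellis
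source codes. For the binary symmetric source at Hamming distortion $D$, it is
$\frac{\pi^2}{2}D(1-D)\ln\frac{1-D}{D}$. The same laws hold for every normal
individual sequence and, under Hamming distortion, for the worst individual
sequence. The results on decoder memory and delay extend to the Gaussian source.
\end{abstract}

\section{Introduction}

Ziv \cite{Ziv78}, \cite{Ziv80} and Ziv and Lempel \cite{ZL78} built a theory of
compression in which the source is an arbitrary individual sequence and the
encoder and decoder are finite--state machines. In the lossy case, this theory
identifies the distortion that becomes attainable as the number of states grows.
Later work added side information \cite{MZ06} and revisited noisy channels
\cite{me14}. Merhav \cite{me21} combined the two and kept separate account of three
resources: the number $\se$ of encoder states, the number $\sd$ of decoder states,
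and the delay $d$. He observed that his distortion lower bound is far more
sensitive to $\sd$ than to $\se$.

Such bounds limit what a machine can gain from regularities in the sequence. They
do not say what is lost because the machine is small. For a typical output of a
memoryless source, sent over a noiseless channel of rate $R$, they never exceed the
distortion--rate function $D(R)$. This leaves a basic question open. How much
encoder memory, decoder memory and delay are needed to come within a given distance
of $D(R)$?

For block codes of length $n$, the gap to $D(R)$ is of order $(\ln n)/n$
\cite{Pilc68}, \cite{ZYW97}. This gives the upper bounds $O(\ln d/d)$ in terms of
delay and $O(\ln\ln s/\ln s)$ in terms of the number of states $s$. The converse
for block codes does not apply to machines that carry information from block to
block, and the difference can be large. In lossless coding, sequential schemes have
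redundancy exponentially small in the delay, whereas that of block codes decays
polynomially \cite{SMFZ14}. For lossy coding, the causal case was solved in
\cite{NG82}, and a fixed lookahead was studied through dynamic programming in
\cite{AW13}.

A finite--state decoder with an unrestricted encoder is a trellis source code.
Viterbi and Omura \cite{VO74} proved a bound that decays exponentially in the
constraint length when there is a fixed margin above the rate--distortion function.
Optimizing the margin gives again a gap $O(\ln\ln s/\ln s)$. Time--invariant
trellises were treated in \cite{Gray77}, error exponents in \cite{HM05}, the
evaluation of a given trellis in \cite{KL10}, and necessary conditions for
asymptotic optimality in \cite{MGL11}. These codes underlie trellis--coded
quantization \cite{MF90} and are now used to compress neural networks \cite{QTIP},
\cite{Balin26}. We know of no earlier result that determines the rate of
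convergence, over all codes, in any one of the three resources.

We determine it in all three simultaneously. The gap to $D(R)$ is, up to constant
factors,
\begin{equation}\label{law}
\frac{\ln\ln\se}{\ln\se}+\frac{1}{\ln^2\sd}+\frac{\ln d}{d}.
\end{equation}
When only the decoder is restricted, we also obtain the exact coefficient. It is
the value of a variational problem for Brownian motion, and it has a closed form for
symmetric sources.

There are two separate reasons for the loss. The first concerns the encoder. If the
distortion is nearly $D(R)$, then given the channel symbols, the source must
resemble the output of a memoryless channel, and such a distribution is hardly
changed by a little extra noise. But an encoder of limited memory or delay
partitions every sufficiently long window of the source into exponentially small
cells, and a little noise moves the source out of its cell. This conflict costs a
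logarithmic number of nats per window. The second concerns the decoder. A decoder
with $s$ states can store only $\ln s$ nats. This forces the accumulated information
density, which would otherwise be a free random walk, to stay in a band of width
$\ln s$. Such confinement costs order $1/\ln^2s$ per step.

Confinement to a band is familiar from random trees. Gallager \cite{Gallager74} used
random walks with barriers to analyze a search algorithm for random tree codes, and
Merhav \cite{me08} related these codes to directed polymers. Brunet and Derrida
\cite{BD97} predicted a velocity correction of order $1/\ln^2N$ for branching systems
limited to $N$ particles. B\'erard and Gou\'er\'e \cite{BG10} proved it, using
\cite{GHS11}. For symmetric sources our coefficient equals the Brunet--Derrida
constant, and our construction borrows the truncated second moment method of that
literature. Those results concern a given random tree. Ours show that no trellis,
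however designed, does better, and they cover sources without symmetry.

We treat the noiseless channel without side information, and we do not determine the
coefficients of the first and last terms of (\ref{law}).

Section \ref{ncpf} fixes the notation and the model. Section \ref{pre} gives
background and proves the lower bounds for encoder memory and delay. Section
\ref{main} treats decoder memory and proves (\ref{law}). Section \ref{ext} covers
individual sequences, the Gaussian source and variable--length codes.

\section{Notation Conventions and Problem Formulation}\label{ncpf}

\subsection{Notation Conventions}

Capital letters denote random variables, lower case letters their values, and
$u^n=(u_1,\ldots,u_n)$. Logarithms are natural. We write $\KL(\mu\|\nu)$ for the
divergence and $\KL(\cdot\|\cdot|\cdot)$ for its conditional version. For a real
sequence or path $S$, we put $\osc S=\max S-\min S$. The letters $C$ and $c$ denote
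positive constants that may change from line to line. They may depend on the source,
the distortion measure, the channel, and any parameters declared fixed.

We shall often use the following consequence of data processing, where $h_2$ is the
binary entropy function:
\begin{equation}\label{dp}
\KL(\mu\|\nu)\ge\mu(\calE)\ln\frac{1}{\nu(\calE)}-h_2(\mu(\calE)).
\end{equation}
In particular, if the divergence stays bounded, then events of vanishing
$\nu$--probability have vanishing $\mu$--probability, and tightness under $\nu$
implies tightness under $\mu$.

\subsection{Problem Formulation}

The source $U_1,U_2,\ldots$ is i.i.d., with a distribution $P$ that is positive on a
finite alphabet $\calU$. The reproduction alphabet $\calV$ is finite, and the
distortion measure is $\rho:\calU\times\calV\to[0,\infty)$. The channel is noiseless,
has an alphabet of size $\beta\ge2$, and carries $\lfloor rt\rfloor$ symbols during
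the first $t$ time units, where $r$ is rational. Its rate is $R=r\ln\beta$. We write
$D=D(R)$ and assume throughout that
\[
0<R<R_{\max},
\]
where $R_{\max}$ is the smallest rate at which $D(\cdot)$ reaches its minimum.

Let $x_t$ be the string, possibly empty, that is sent at time $t$. Following
\cite{me21}, a {\em system} is given by
\begin{align}
x_t&=f_t(u_t,z_t^{\rm e}),& z_{t+1}^{\rm e}&=g_t(u_t,z_t^{\rm e}),\\
v_{t-d}&=f'_t(x_t,z_t^{\rm d}),& z_{t+1}^{\rm d}&=g'_t(x_t,z_t^{\rm d}).
\end{align}
The initial states are fixed, and the four maps are periodic in $t$ with an arbitrary
period. Let $D^*(\se,\sd,d)$ be the infimum of
$\limsup_n\frac1n\sum_{t=1}^n\bE\rho(U_t,V_t)$ over systems with at most $\se$ encoder
states, at most $\sd$ decoder states, and delay at most $d$. The value $\infty$ means
that the parameter may be chosen freely. Our objective is to estimate
$D^*(\se,\sd,d)-D$.

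The lower bounds below use neither periodicity nor the finiteness of a machine whose
size is unrestricted. The upper bounds hold even when the clock is counted as part of
the state.

\section{Background and Preliminary Results}\label{pre}

By the optimality conditions of rate--distortion theory \cite[Section 9.4]{Gallager68},
there are a slope $\lambda\in(0,\infty)$ and a distribution $Q$ on $\calV$ with the
following properties. Put
\[
\jmath(u)=-\ln\sum_vQ(v)e^{-\lambda\rho(u,v)},\qquad
\imath(u,v)=\jmath(u)-\lambda\rho(u,v),\qquad
\zeta(v)=\sum_uP(u)e^{\imath(u,v)}.
\]
Then $\zeta(v)\le1$, with equality when $Q(v)>0$, and
$W(v|u)=Q(v)e^{\imath(u,v)}$ is an optimal test channel. For $(U,V)\sim P\times W$ we
have $V\sim Q$, $\bE\,\imath(U,V)=R$ and $\bE\,\jmath(U)=R+\lambda D$. The backward
channel
\[
B(u|v)=P(u)e^{\imath(u,v)}/\zeta(v)
\]
is defined and positive for all $u$ and $v$. With $\imath=\imath(U,V)$, let
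\[
\sigma^2=\Var\imath,\qquad\sigma_U^2=\bE\Var(\imath|U),\qquad
\sigma_V^2=\bE\Var(\imath|V).
\]
All three are positive. Indeed, if $\imath$ were a function of $U$ alone or of $V$
alone, normalization would force $\imath=0$, and hence $R=0$.

If $V^n$ is a function of a random variable $Y$, the definition of $B$ gives
\begin{equation}\label{identity}
I(U^n;Y)-\sum_{t=1}^n\bE\,\imath(U_t,V_t)
=\KL\big(P_{U^n|Y}\|B^n(\cdot|V^n)\,|\,P_Y\big)+\sum_{t=1}^n\bE\ln\frac1{\zeta(V_t)}\ge0.
\end{equation}
For a given system, define the {\em information walk} and the normalized gap by
\begin{equation}\label{walk}
S_t=\sum_{i=1}^t[\imath(U_i,V_i)-R],\qquad
\epsilon_n=\lambda\Big[\frac1n\sum_{t=1}^n\bE\rho(U_t,V_t)-D\Big]=-\frac{\bE S_n}{n}.
\end{equation}
Take $Y=X^{n+d}$ in (\ref{identity}) and call the divergence term $\calK_n$. Since
$H(X^{n+d})\le(n+d)R$, we get, as $n\to\infty$ for a fixed system,
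\begin{equation}\label{budget}
\calK_n+\sum_{t=1}^n\bE\ln\frac1{\zeta(V_t)}\le n\epsilon_n+O(1),\qquad
H(X^n)\ge n(R-\epsilon_n)-O(1).
\end{equation}
We measure the optimal gap in nats, by
\[
\Delta(\se,\sd,d)=\lambda\,[D^*(\se,\sd,d)-D].
\]
It is nonincreasing in each argument. Our first result bounds it from below when
either the encoder memory or the delay is restricted.

\begin{theorem}\label{thm1}
There is $c>0$ such that for all $\se\ge3$ and $d\ge3$,
\[
\Delta(\se,\infty,\infty)\ge c\,\frac{\ln\ln\se}{\ln\se},\qquad
\Delta(\infty,\infty,d)\ge c\,\frac{\ln d}{d}.
\]
\end{theorem}

\noindent{\bf Discussion.}

Both orders are attained by block codes \cite{ZYW97}. The theorem says that tree,
trellis and sliding--block encoders cannot improve on them, even with an unrestricted
decoder. The exponential decay in the delay found in \cite{SMFZ14} therefore has no
counterpart in the interior of the rate--distortion curve. The proof locates the
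difference: it needs $B$ to be positive, which fails in lossless coding.

The key step is Lemma \ref{cells}. The reproduction in that lemma need not be a
function of the encoder output $F$, and this is what allows it to be applied to one
window of a sequential scheme. We combine small--set expansion with a last--exit
argument of the kind used to prove recurrence theorems.

Small--set expansion is used in the following form. Let $U^\tau(t)$, $t\ge0$, be the
Markov process on $\calU^\tau$ in which each coordinate is replaced by a fresh sample
from $P$ at the times of its own unit--rate Poisson clock. There is $\alpha>0$,
depending only on $P$, such that if $U^\tau(0)\sim P^\tau$, then for every set $\calC$,
\begin{equation}\label{sse}
\Pr\{U^\tau(0)\in\calC,\ U^\tau(t)\in\calC\}\le P^\tau(\calC)^{1+\tanh(\alpha t)}.
\end{equation}
This is the dimension--free hypercontractive inequality
$\|T_{t/2}f\|_2\le\|f\|_{1+e^{-2\alpha t}}$ for the semigroup $T_t$ of the process
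\cite{DSC96}, applied to the indicator of $\calC$.

\begin{lemma}\label{cells}
Let $U^\tau\sim P^\tau$, let $F=f(U^\tau)$ take at most $e^{2R\tau}$ values, and let
$V^\tau$ have any joint distribution with $U^\tau$. Then
\[
\KL\big(P_{U^\tau|FV^\tau}\|B^\tau(\cdot|V^\tau)\,|\,P_{FV^\tau}\big)
\ge\frac{H(F)}{16R\tau}\ln\tau-C.
\]
\end{lemma}

\noindent{\em Proof.}
Let $\mu$ be the law of $(F,V^\tau,U^\tau)$. Let $\nu$ have the same marginal on
$(F,V^\tau)$, with $U^\tau$ drawn from $B^\tau(\cdot|V^\tau)$. Under each law, run the
above process from $U^\tau$, and let $U^{(j)}$ be its position at time $j\tau^{-3/4}$.
Adjoining the process does not change $\KL(\mu\|\nu)$, which is the quantity to be
bounded. Put $J=\lceil\tau^{1/8}\rceil$ and
\[
\calE_j=\{f(U^{(j)})=F,\ \ f(U^{(j+i)})\ne F\text{ for }i=1,\ldots,J\}.
\]

The events $\calE_0,\ldots,\calE_J$ are disjoint. Under $\nu$ and given $(F,V^\tau)$,
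the position at time $t$ has independent coordinates, with laws
$e^{-t}B(\cdot|V_i)+(1-e^{-t})P$. Since $B$ is positive, the divergence of this product
law from the initial one is at most $C\tau t^2$. By Pinsker's inequality and the Markov
property, $\nu(\calE_j)\ge\nu(\calE_0)-CJ\tau^{-1/4}$ for $j\le J$. Summing over $j$,
\begin{equation}\label{nusmall}
\nu(\calE_0)\le\frac1{J+1}+CJ\tau^{-1/4}\le C\tau^{-1/8}.
\end{equation}

Call a level set of $f$ small if its $P^\tau$--probability is at most
$\exp(-\tau^{7/8})$. Let $p$ be the $\mu$--probability that $U^\tau$ lies in a small
level set. There are at most $\exp(\tau^{7/8})$ other level sets, so
$H(F)\le\ln2+\tau^{7/8}+2R\tau p$. By (\ref{sse}) and a union bound,
\[
\mu(\calE_0)\ge p-J\exp\{-\tau^{7/8}\tanh(\alpha\tau^{-3/4})\}
\ge\frac{H(F)}{2R\tau}-C\tau^{-1/8}.
\]
Together with (\ref{nusmall}) and (\ref{dp}), this proves the lemma.\eop

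\noindent{\em Proof of Theorem \ref{thm1}.}
By monotonicity it suffices to consider large $\se$ or large $d$. We may assume that
$\epsilon_n\le R/4$ for all large $n$. Let $n$ be a multiple of $\tau$, and let
$\bU_k$, $\bX_k$ and $\bV_k$ be the parts of $U^n$, $X^n$ and $V^n$ in the $k$--th
window of length $\tau$. Given the past $\bU^{k-1}$, the block $\bU_k$ has law $P^\tau$
and $\bX_k$ is a function of it. Also, $(\bX_k,\bV_k)$ is a function of $X^{n+d}$. The
chain rule, convexity of the divergence, and Lemma \ref{cells} therefore give
\begin{equation}\label{sumwin}
\calK_n\ge\sum_k\KL\big(P_{\bU_k|\bX_k\bV_k\bU^{k-1}}\|B^\tau(\cdot|\bV_k)\,|\,
P_{\bX_k\bV_k\bU^{k-1}}\big)
\ge\frac{\ln\tau}{16R\tau}\sum_kH(\bX_k|\bU^{k-1})-\frac{Cn}{\tau}.
\end{equation}
We claim that for a suitable $\tau$,
\begin{equation}\label{fresh}
\sum_kH(\bX_k|\bU^{k-1})\ge nR/2-O(1).
\end{equation}

Suppose first that the encoder has $\se$ states. Then $\bX_k$ depends on the past only
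through the state at the start of the window, so
$H(\bX_k|\bU^{k-1})\ge H(\bX_k)-\ln\se$. With $\tau=\lceil4\ln\se/R\rceil$, the claim
follows from the second part of (\ref{budget}).

Suppose next that the delay is at most $d$. Then the first $\tau-d$ letters of $\bV_k$
are functions of $(\bX_k,\bU^{k-1})$. By (\ref{identity}),
$H(\bX_k|\bU^{k-1})=I(\bU_k;\bX_k,\bU^{k-1})$ is at least the sum of
$\bE\,\imath(U_t,V_t)$ over these $\tau-d$ times. Each omitted term is at most
$\bE\,\jmath(U)=R+\lambda D$. The left side of (\ref{fresh}) is thus at least
$n(R-\epsilon_n)-nd(R+\lambda D)/\tau$, and we take
$\tau=\lceil4d(R+\lambda D)/R\rceil$.

In both cases (\ref{budget}), (\ref{sumwin}) and (\ref{fresh}) yield
$\limsup_n\epsilon_n\ge(\frac1{32}\ln\tau-C)/\tau$, which proves the theorem.\eop

\section{Finite Memory at the Decoder}\label{main}

We first define the coefficient that governs decoder memory. Let
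$a(u)=\mathbf 1_u-P$ and $b(v)=B(\cdot|v)-P$, viewed as vectors indexed by $\calU$.
Thus $b(v)$ is the mean of $a$ under $B(\cdot|v)$. Let $\gamma$ be the law of a
driftless Brownian motion $(A,M,S)$, started at zero, whose covariance per unit time is
that of
\[
\big(a(U),\ b(V),\ \imath(U,V)-R\big).
\]
Its three components describe the fluctuations of the source type, of the reproduction
type, and of the information walk. A {\em weight} on $[0,L]$ is a continuous function
$\phi(M)$ of finitely many samples of $M$ in $[0,L]$ that lies between two positive
constants and satisfies $\bE_\gamma\phi\le1$. Define
\begin{equation}\label{kappa}
\kappa(L,\phi)=\bE_\gamma\Big\{-\ln\bE_\gamma\big[\phi(M)\,
1\{\osc_{[0,L]}S\le1\}\,\big|\,A\big]\Big\},\qquad
\kappa=\sup_{L>0}\,\frac1L\inf_\phi\kappa(L,\phi).
\end{equation}
The following lemma is proved in Appendix A.

\begin{lemma}\label{bounds}
We have $\kappa(L,1)\le\pi^2\sigma^4L/(2\sigma_U^2)$ for all $L$, and
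\[
\frac{\pi^2\sigma_V^2}{2}\le\kappa\le\frac{\pi^2\sigma^4}{2\sigma_U^2}.
\]
In particular, $\kappa=\pi^2\sigma^2/2$ if $\bE(\imath|U)$ and $\bE(\imath|V)$ are
constant.
\end{lemma}

Call the problem {\em regular} if $\zeta(v)<1$ whenever $Q(v)=0$, and the vectors
$B(\cdot|v)$ with $Q(v)>0$ are linearly independent. Under Hamming distortion, this
holds for binary and for uniform sources at every admissible rate, and for all sources
at small distortion. Our main results are the following.

\begin{theorem}\label{thm2}
For every source, distortion measure and rate as in Section \ref{ncpf}, there are
$c,C>0$ such that for all $\se,\sd,d\in[3,\infty]$,
\[
c\left(\frac{\ln\ln\se}{\ln\se}+\frac1{\ln^2\sd}+\frac{\ln d}d\right)
\le\Delta(\se,\sd,d)\le
C\left(\frac{\ln\ln\se}{\ln\se}+\frac1{\ln^2\sd}+\frac{\ln d}d\right).
\]
A term whose argument is infinite is read as zero.
\end{theorem}

\begin{theorem}\label{thm3}
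If the problem is regular, then as $s\to\infty$,
\[
D^*(\infty,s,\infty)=D(R)+\frac{\kappa+o(1)}{\lambda\ln^2s}.
\]
\end{theorem}

\noindent{\bf Discussion.}

To reach a gap of $\epsilon$ nats, the delay and the encoder memory $\ln\se$ must be of
order $\epsilon^{-1}\ln(1/\epsilon)$. The decoder memory $\ln\sd$ must be of order
$\epsilon^{-1/2}$, and one system meets all three requirements. Encoder memory is
therefore much the more demanding of the two. This is opposite to the asymmetry in the
bound of \cite{me21}, but there is no conflict. That bound concerns the use of memory
to exploit dependence between source blocks, and here there is no such dependence.

For the uniform source under Hamming distortion, $\sigma^2=\lambda^2D(1-D)$, and the
two bounds of Lemma \ref{bounds} coincide. Theorem \ref{thm3} becomes
\begin{equation}\label{hamming}
D^*(\infty,s,\infty)=D+\frac{\pi^2+o(1)}{2\ln^2s}\,D(1-D)\ln\frac{(|\calU|-1)(1-D)}{D}.
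\end{equation}
Without symmetry, the source fluctuations $A$ push the walk around, and the encoder has
to compensate. With $\phi=1$, which corresponds to i.i.d.\ trellis labels,
(\ref{kappa}) is then the confinement exponent of a Brownian motion between randomly
moving walls, of the type studied in \cite{Lv19}. The weight $\phi$ accounts for the
designer's freedom to shape the composition of the codewords.

We prove the lower bounds first and then construct the codes. Two linearity properties
of $a$ and $b$ will be used.
\begin{itemize}
\item[(L1)] $\bE[b(V)|U=u]$ and $\bE[\imath|U=u]-R$ are linear functions of $a(u)$.
\item[(L2)] In the regular case, for $v$ in the support of $Q$, the mean of
$\imath(\cdot,v)-R$ under $B(\cdot|v)$ equals $\theta\cdot b(v)$ for a fixed vector
$\theta$. The covariance $\Gamma(v)$ of $(a(\cdot),\imath(\cdot,v))$ under $B(\cdot|v)$
differs from $\Gamma=\bE\Gamma(V)$ by a linear function of $b(v)$.
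\end{itemize}
Property (L1) holds because every function of $u$ with mean zero is linear in $a(u)$.
For (L2), linear independence lets us write any function on the support of $Q$ as
$\theta\cdot B(\cdot|v)$, and its mean is then $\theta\cdot P$.

For a segment of letters and a scale $m$, we write $(A^{(m)},M^{(m)},S^{(m)})$ for the
piecewise linear path whose value at time $t/m^2$ is
$m^{-1}\sum_{i\le t}(a(U_i),b(V_i),\imath(U_i,V_i)-R)$.

\subsection{Proof of the Lower Bounds}

Consider a sequence of systems with $m=\ln\sd\to\infty$ and
$\limsup_n\epsilon_n\le\kappa'/m^2$, where $\kappa'$ is fixed. We show that
$\kappa'\ge c$ for a constant $c>0$ that depends only on the problem, and that
$\kappa'\ge\kappa$ in the regular case. With Theorem \ref{thm1} and monotonicity, this
gives the lower bounds in Theorems \ref{thm2} and \ref{thm3}.

\medskip\noindent{\em Step 1: the walk is confined to a band.}
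Fix $L$ and put $\tau=\lceil Lm^2\rceil$. For each system choose a sufficiently large
multiple $n$ of $\tau$. Let $\mu$ be the law of the source and reproduction letters
$(U^\tau,V^\tau)$ in a window chosen uniformly among the $n/\tau$ windows. Under $\mu$
we have $U^\tau\sim P^\tau$. Let $\nu$ have the same marginal on $V^\tau$, with $U^\tau$
drawn from $B^\tau(\cdot|V^\tau)$. By (\ref{budget}), the chain rule and convexity,
\begin{equation}\label{winbudget}
\KL(\mu\|\nu)+\bE_\mu\sum_{t=1}^\tau\ln\frac1{\zeta(V_t)}\le L\kappa'+o(1).
\end{equation}

For $i<t$, the string $(V_{i+1},\ldots,V_t)$ is determined by one decoder state and at
most $r(t-i)+1$ channel symbols. For each fixed string $v$, the mean of
$\exp\sum_{k=i+1}^t\imath(U_k,v_k)$ is $\prod_k\zeta(v_k)\le1$. Summing over the possible
strings gives
\begin{equation}\label{runup}
\bE\,e^{S_t-S_i}\le\beta e^m.
\end{equation}
Now put
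\[
\Lambda_t=\max_{0\le i\le t}\Big(\frac i{m^2}-S_i\Big),\qquad
Y_t=S_t-\frac t{m^2}+\Lambda_t=\max_{0\le i\le t}\Big(S_t-S_i-\frac{t-i}{m^2}\Big)\ge0.
\]
By (\ref{runup}), $\bE e^{Y_t}\le2\beta m^2e^m$. Hence $Y_t\le m+\sqrt m$ throughout the
chosen window, with probability $1-o(1)$. The process $\Lambda_t$ is nondecreasing, and
\[
\bE\Lambda_n=\bE Y_n+n\epsilon_n+n/m^2 .
\]
So its mean increase over the chosen window is at most $L(\kappa'+1)+o(1)$, and this
increase is at most $\sqrt m$ with probability $1-o(1)$. Since
$S_t=Y_t-\Lambda_t+t/m^2$, we conclude that
\begin{equation}\label{tube}
\mu\{\osc S\le m+3\sqrt m\}\to1.
\end{equation}

\medskip\noindent{\em Step 2: the order, without regularity.}
Let $\bar\imath(v)$ and $\bar\sigma^2(v)$ be the mean and variance of $\imath(\cdot,v)$
under $B(\cdot|v)$. If $\bar\sigma^2(v)=0$, then $\bar\imath(v)=\ln\zeta(v)\le0$. Hence
$\bar\imath(v)\le C\bar\sigma^2(v)$ for all $v$. The inequality
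$|\sum_t[\imath(U_t,V_t)-\bar\imath(V_t)]|\le R\tau/4$ has probability $1-o(1)$ under
$\nu$, and therefore under $\mu$. Together with (\ref{tube}), it gives
$\sum_t\bar\imath(V_t)\ge R\tau/2$, and so $\sum_t\bar\sigma^2(V_t)\ge c\tau$. This last
event involves only $V^\tau$, so it has probability $1-o(1)$ under $\nu$ too.

The Berry--Esseen theorem, applied given $V^\tau$, now shows that
$\nu\{|S_\tau|\le2m\}\le C/\sqrt L+o(1)$, where $C$ depends on neither $L$ nor $\kappa'$.
Choose $L$ with $C/\sqrt L\le1/e$. Then (\ref{dp}), (\ref{winbudget}) and (\ref{tube})
give $\kappa'\ge1/L$.

\medskip\noindent{\em Step 3: passage to the limit.}
Assume regularity, and let $L$ be arbitrary again. By (\ref{winbudget}), the number of
letters $V_t$ outside the support of $Q$ is bounded in probability. Their contributions
to the scaled paths and to the covariances below therefore vanish. Put
\[
N=(A-M,\ S-\theta\cdot M),
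\]
and define $N^{(m)}$ likewise. The pair $(M,N)$ determines $(A,M,S)$. Under $\gamma$,
(L2) shows that $N$ is a Brownian motion with covariance $\Gamma$, independent of $M$.

Under $\nu$ and given $V^\tau$, the path $N^{(m)}$ is, up to a vanishing error, a sum of
independent centered increments of size $O(1/m)$ with covariances $\Gamma(V_t)/m^2$. By
Kolmogorov's inequality, $\max|N^{(m)}|$ is bounded in probability under $\nu$, and hence
under $\mu$. The same holds for $\max|A^{(m)}|$ under $\mu$. It follows for
$\max|M^{(m)}|$, which has the same law under $\mu$ and $\nu$. By (L2), the covariance
that $N^{(m)}$ accumulates up to time $t$ therefore tends to $t\Gamma$ in probability.
The invariance principle for triangular arrays gives:
\begin{equation}\label{condclt}
\text{under $\nu$, the law of $N^{(m)}$ given $V^\tau$ converges in probability to
$\gamma_N$.}
\end{equation}
Thus $N^{(m)}$ is tight in $C[0,L]$ under $\nu$, and so under $\mu$. Under $\mu$,
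$A^{(m)}$ converges in law to $\gamma_A$. Hence $M^{(m)}$ is tight as well.

Along a subsequence, the law of $(M^{(m)},N^{(m)})$ converges under $\mu$ to some
$\bar\mu$, and under $\nu$ to $\bar\mu_M\times\gamma_N$. By lower semicontinuity of the
divergence and by (\ref{tube}),
\begin{equation}\label{limit}
\KL(\bar\mu\|\bar\mu_M\times\gamma_N)\le L\kappa',\qquad\bar\mu_A=\gamma_A,\qquad
\bar\mu\{\osc S\le1\}=1.
\end{equation}
Under $\bar\mu$, the path $M$ takes values in the span of $\{b(v):Q(v)>0\}$, on which
the covariance of $b(V)$ is nondegenerate.

\medskip\noindent{\em Step 4: extraction of a weight.}
Let $\Omega\sim\bar\mu$ and $\Omega^\circ\sim\gamma$ be independent triples $(A,M,S)$.
Let $\Pi$ denote linear interpolation between the multiples of $L/J$, and let $\mu'$ be
the law of
\[
\Omega'=\Pi\big(\sqrt{1-J^{-2}}\,\Omega+J^{-1}\Omega^\circ\big)
+\Omega^\circ-\Pi\Omega^\circ .
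\]
This operation preserves Brownian marginals, so $\mu'_A=\gamma_A$. It also maps
$\bar\mu_M\times\gamma_N$ to $\mu'_M\times\gamma_N$. Because of the Gaussian smoothing,
$\mu'_M$ has a density $\phi_0$ with respect to $\gamma_M$ that is a continuous function
of $J$ samples. Data processing and (\ref{limit}) give
$\KL(\mu'\|\phi_0\gamma)\le L\kappa'$.

Fix $\delta\in(0,1)$, let $\calT=\{\osc S\le1+\delta\}$, and put
\[
p=\mu'(\calT|A),\qquad x=\bE_\gamma[\phi_01_\calT|A],\qquad
y=\bE_\gamma[\phi_01_{\calT^c}|A],\qquad\eta=\bE(1-p).
\]
Since $\Omega'\to\Omega$ uniformly, $\eta\to0$ as $J\to\infty$. Project both laws onto
$(A,1_\calT)$, and use $p\ln p\ge p-1$, the log--sum inequality and $\bE y\le1$. We get
\[
L\kappa'\ge\bE\Big[p\ln\frac px+(1-p)\ln\frac{1-p}y\Big]
\ge\bE\Big[p\ln\frac1x\Big]-\eta+\eta\ln\eta .
\]
For $\phi_1=(1-\delta)\phi_0+\delta$, we have
\[
\bE\{-\ln\bE_\gamma[\phi_11_\calT|A]\}
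\le\bE\Big[p\ln\frac1{(1-\delta)x}\Big]
+\bE\Big[(1-p)\ln\frac1{\delta\gamma(\calT|A)}\Big].
\]
The last term vanishes as $J\to\infty$, because $\ln\gamma(\calT|A)$ is integrable by
Lemma \ref{bounds}. Truncating $\phi_1$ at a high level makes it a weight. By monotone
convergence, this changes the left side arbitrarily little. Brownian scaling, with
$L=(1+\delta)^2L_0$, now yields
\[
\inf_\phi\kappa(L_0,\phi)\le(1+\delta)^2L_0\kappa'-\ln(1-\delta).
\]
Since $L_0$ and $\delta$ are arbitrary, $\kappa\le\kappa'$.\eop

\subsection{Proof of the Upper Bounds}

Both upper bounds come from one construction, which does not need regularity.

\begin{proposition}\label{construction}
Fix $\delta\in(0,1/20]$, $L>0$ and a weight $\phi$ on $[0,L]$. For all large $m$ and all
integers $1\le K\le\ln^2m$, there is a system with $\ln\sd\le(1+17\delta)m$,
$d+\ln\se\le CKm^2$, and
\[
\limsup_n\epsilon_n\le\frac{\kappa(L,\phi)+C_\delta+o(1)}{Lm^2}+\frac{C\ln m}{Km^2}.
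\]
The constant $C_\delta$ depends on neither $L$ nor $\phi$.
\end{proposition}

For Theorem \ref{thm3}, take $K=\lfloor\ln^2m\rfloor$, optimize $\phi$, and let
$L\to\infty$ and then $\delta\to0$. For Theorem \ref{thm2}, take $\delta=1/20$, $L=1$,
$\phi=1$, $K=\lceil\ln m\rceil$, and
\[
m=c\,\min\Big\{\sqrt{\ln\se/\ln\ln\se},\ \ln\sd,\ \sqrt{d/\ln d}\Big\}
\]
with $c$ small. If this $m$ is too small for the proposition, the asserted bound is
trivial after enlarging $C$. If all three arguments are infinite, let $m\to\infty$.

To prove the proposition, we need to steer the information walk. Given $u^n$, draw
$V^n$ from $W^n(\cdot|u^n)$. Let $\calE(z,y)$ be the event that $|S_n-z|\le y$ and that
$S_0,\ldots,S_n$ all lie within $\delta m$ of the interval between $0$ and $z$. The
{\em steering cost at precision $y$} is
\[
\xi_y(u^n)=\sup_{|z|\le2m}\big[-\ln W^n(\calE(z,y)|u^n)\big].
\]
The next lemma is proved in Appendix B.

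\begin{lemma}\label{steer}
Fix $\delta\in(0,1/20]$ and $L>0$. Let $U^n\sim P^n$, and let $m$ be large.
\begin{itemize}
\item[(a)] If $n=\lceil Lm^2\rceil$, then
$\Pr\{\xi_{\delta m}(U^n)>CJ^2\}\le Ce^{-cJ}$ for all integers $1\le J\le\ln^2m$.
\item[(b)] There are $c_1,C_1>0$ such that if $c_1m^2/\ln m\le n\le2c_1m^2/\ln m$, then
$\xi_{\ln m}(U^n)\le C_1\ln m$ with probability $1-O(m^{-10})$.
\end{itemize}
\end{lemma}

\noindent{\em Proof of Proposition \ref{construction}.}

\medskip\noindent{\em Step 1: the codeword distribution.}
A block consists of $K$ stages and a final segment. Each stage is a {\em steering
segment} of length $\lceil m^2\rceil$ followed by a {\em free segment} of length
$\lceil Lm^2\rceil$. The final segment has a length as in Lemma \ref{steer}(b), chosen
so that the total length $T$ makes $rT$ an integer. Thus $KLm^2\le T\le CKm^2$.

Let $M_k^{(m)}$ be the scaled path of the $k$--th free segment. Let $\bar\phi$ be the
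mean of $\phi(M_k^{(m)})$ for i.i.d.\ letters drawn from $Q$, so that
$\bar\phi\le1+o(1)$. Define
\[
q(v^T)=G(v^T)Q^T(v^T),\qquad G=\prod_{k=1}^K\phi(M_k^{(m)})/\bar\phi .
\]
This distribution has a small memory. Let $\omega_t$ consist of the letter counts in
the current free segment before time $t$, together with those arguments of $\phi$ that
are already determined. Then $\omega_t$ takes $m^{O(1)}$ values, $\omega_{t+1}$ is a
function of $(t,\omega_t,v_t)$, and $q(v^T)=\prod_tq_t(v_t|\omega_t)$.

Outside the free segments, $q_t=Q$. Inside them, $q_t/Q$ is the ratio of the conditional
means of $\phi$ after and before the letter $v_t$ is revealed. These ratios telescope.
So, if $I$ is a union of $p$ intervals of times, then
\begin{equation}\label{telescope}
\prod_{t\in I}q_t(v_t|\omega_t)\le C^{K+p}\prod_{t\in I}Q(v_t).
\end{equation}

\medskip\noindent{\em Step 2: good codewords.}
Given $u^T$, let $\xi^{(k)}$ be the steering cost of the $k$--th steering segment at
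precision $\delta m$. Let $\chi$ be a continuous function with values in $[0,1]$, equal
to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. For the $k$--th free segment, put
\[
\tilde\xi^{(k)}=-\ln\bE_W\big[\phi(M_k^{(m)})\,\chi(\osc S_k^{(m)})\,\big|\,u^T\big].
\]
By (L1), given the source letters, $(M_k^{(m)},S_k^{(m)})$ is a linear function of
$A_k^{(m)}$ plus a sum of independent centered increments. The accumulated covariance of
these increments converges by the law of large numbers. Under $\gamma$, the pair $(M,S)$
has the corresponding decomposition. The invariance principle therefore shows that
$\tilde\xi^{(k)}$ converges in law to $-\ln\bE_\gamma[\phi(M)\chi(\osc S)|A]$, whose mean
is at most $\kappa(L,\phi)$. Moreover, $\tilde\xi^{(k)}$ lies between $-C$ and $C$ plus
the steering cost of that free segment, as is seen by taking $z=0$.

Call $u^T$ {\em ordinary} if all the $\xi^{(k)}$ and $\tilde\xi^{(k)}$ are at most
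$\ln^5m$, and the final segment obeys the bound of Lemma \ref{steer}(b). This has
probability $1-O(m^{-10})$. For ordinary $u^T$, set
\[
\Xi=\sum_{k=1}^K\Big[\xi^{(k)}+\tilde\xi^{(k)}+\ln\frac{2\bar\phi}\delta\Big]
+(C_1+5)\ln m ,
\]
so that $|\Xi|\le\ln^8m$. By Lemma \ref{steer}(a), the costs truncated at $\ln^5m$ have
bounded second moments. For $\xi^{(k)}$, this bound does not involve $L$ or $\phi$. Hence
\begin{equation}\label{meancost}
\bE[\Xi;\ U^T\text{ ordinary}]\le K[\kappa(L,\phi)+C_\delta+o(1)]+C\ln m .
\end{equation}

For an ordinary $u^T$, let $\calG$ be the set of words $v^T$ for which
\begin{equation}\label{good}
-(1+5\delta)m\le S_t\le2\delta m\quad(0\le t\le T),\qquad|S_T+\Xi|\le\ln m .
\end{equation}
We bound $q(\calG)$ from below. A path that starts at $0$ and has oscillation at most
$(1+\delta)m$ lies in $[y-(1+2\delta)m,\,y]$ for some multiple $y$ of $\delta m$ in
$[0,(1+2\delta)m]$. There are at most $2/\delta$ such multiples. So for each $k$ there is
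a value $y_k$, depending on $u^T$, for which the integral of $\phi(M_k^{(m)})$ over this
event, under $W$, is at least $(\delta/2)\exp(-\tilde\xi^{(k)})$.

Use the $k$--th steering segment to bring the walk within $\delta m$ of $-y_k-\delta m$.
On the event just described, the walk then stays in $[-(1+4\delta)m,0]$ during the free
segment. Use the final segment to bring it within $\ln m$ of $-\Xi$. All the required
displacements are at most $2m$, and the resulting words satisfy (\ref{good}). The
segments are independent under $W^T(\cdot|u^T)$, so
$\bE_W[G1_\calG|u^T]\ge m^5e^{-\Xi}$. Since $Q^T=e^{-RT-S_T}W^T$, it follows that
\begin{equation}\label{qgood}
q(\calG)\ge m^4e^{-RT}.
\end{equation}

\medskip\noindent{\em Step 3: a random trellis.}
Let $w=\lceil(1+8\delta)m/\ln\beta\rceil$ and $h=\lceil4\delta m/\ln\beta\rceil$. An
{\em input} is a string of $rT-h$ channel symbols, padded with $h$ zeros and read
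according to the channel schedule. A {\em node} at time $t$ consists of the last $w$
symbols read, initially zeros, and a value of $\omega_t$. An {\em edge} consists of a
node and the symbols read at time $t$. Give every edge, at every time, an independent
label drawn from $q_t(\cdot|\omega_t)$. The label determines $\omega_{t+1}$. Each input
thus traces a path whose label sequence has law $q$.

Fix an ordinary $u^T$, and let $Z$ count the inputs whose label sequences lie in $\calG$.
By (\ref{qgood}), $\bE Z\ge m^4\beta^{-h}$. We show that
\begin{equation}\label{second}
\bE[Z(Z-1)]\le\bE Z .
\end{equation}
For two inputs $x\ne x'$, let $I$ be the set of times at which their paths use different
edges. Write $(i_1,j_1],\ldots,(i_p,j_p]$ for its maximal intervals, where $p\ge1$.
Outside $I$, the two inputs agree. At the first time of each interval, the paths leave a
common node, so they read different symbols. If $j_l<T$, they meet again, so the
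interval ends with $w$ common symbols. If $j_l=T$, it ends with the $h$ padding symbols.
Given $x$ and $I$, the number of possible $x'$ is therefore at most
\begin{equation}\label{count}
\prod_{l=1}^p\beta^{1-w_l}e^{R(j_l-i_l)},\qquad
w_l=\begin{cases}w,&j_l<T,\\h,&j_l=T.\end{cases}
\end{equation}

Reveal the labels in time order. At times in $I$ the two labels are drawn independently,
and at other times they coincide. So the probability that $x$ and $x'$ produce the set
$I$ and the words $v$ and $v'$ is at most $q(v)\prod_{t\in I}q_t(v'_t|\omega'_t)$. If
both words lie in $\calG$, then by (\ref{good}),
\[
1\le m^2\exp\sum_{t\in I}[\imath(u_t,v'_t)-\imath(u_t,v_t)].
\]
Insert this factor, apply (\ref{telescope}), and sum over $v'$, using
$\sum_vQ(v)e^{\imath(u,v)}=1$. Then multiply by (\ref{count}). The contribution of a
given $x$, $v\in\calG$ and $I$ to $\bE[Z(Z-1)]$ is at most
\[
q(v)\,m^2C^{K+p}\prod_{l=1}^p\beta^{1-w_l}\exp(S_{i_l}-S_{j_l}),
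\]
where $S$ is the walk of $(u^T,v)$. By (\ref{good}), we always have
$S_{i_l}-S_{j_l}\le(1+7\delta)m$, and $S_{i_l}-S_T\le3\delta m$. Every factor of the
product is thus at most $\beta e^{-\delta m}$. There are at most $T^{2p}$ sets $I$ with
$p$ intervals, and
\[
m^2C^K\sum_{p\ge1}\big(C\beta T^2e^{-\delta m}\big)^p\le1
\]
for large $m$, because $K\le\ln^2m$. This proves (\ref{second}).

Consequently, $\Pr\{Z>0\}\ge(\bE Z)^2/\bE Z^2\ge m^4\beta^{-h}/2$. Draw $\beta^h$
independent trellises. The probability that none of them contains a word of $\calG$ is
at most $\exp(-m^4/2)$. Since $|\calU|^T\exp(-m^4/2)<1$, one family of trellises serves
all ordinary $u^T$ at once.

\medskip\noindent{\em Step 4: the machines.}
For each source block, the encoder selects a trellis and an input whose word has the
least distortion. The index of the trellis has $h$ symbols. It is sent in place of the
$h$ padding symbols of the preceding block, so exactly $rT$ symbols are used per block.
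A delay of $2T$ suffices, and the encoder needs to store at most $3T$ source letters and
a clock. The decoder stores a clock, the current and the next trellis index, and its
node. Hence
\[
\ln\sd\le(w+2h)\ln\beta+O(\ln m)\le(1+17\delta)m .
\]
On an ordinary block, (\ref{good}) gives
\begin{equation}\label{blockdist}
\lambda\sum_{t=1}^T\rho(u_t,v_t)\le\sum_{t=1}^T\jmath(u_t)-RT+\Xi+\ln m .
\end{equation}
The other blocks contribute $O(Tm^{-10})$ to the mean. Now take expectations, use
$\bE\,\jmath(U)=R+\lambda D$ and (\ref{meancost}), and divide by $T$.\eop

\section{Variations, Modifications and Extensions}\label{ext}

We now return to individual sequences, and then consider continuous sources and
variable--length codes.

\subsection{Individual Sequences}

The distortion of a system on a deterministic sequence is
$\limsup_n\frac1n\sum_{t\le n}\rho(u_t,v_t)$. Call the sequence {\em $P$--normal} if, for
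every $\ell$, the empirical distribution of its non--overlapping $\ell$--blocks tends to
$P^\ell$.

\begin{corollary}
(a) On every $P$--normal sequence, the infimum of the distortion over systems with
parameters $(\se,\sd,d)$ equals $D^*(\se,\sd,d)$. Hence Theorems \ref{thm1}--\ref{thm3}
hold for that sequence, even if the system is tailored to it.

(b) Under Hamming distortion, the upper bounds of Theorem \ref{thm2} and of
(\ref{hamming}) for the uniform source are met by a single system on all sequences
simultaneously. By (a), they cannot be improved for the worst sequence.
\end{corollary}

\noindent{\em Proof.}
(a) Fix a system, and take its period to be a multiple of the denominator of $r$. The
two states, the phase of the clock and the last $d$ source letters form a finite machine.
With i.i.d.\ input, this machine is a finite Markov chain. From every initial state, the
average distortion converges almost surely to a constant attached to the recurrent class
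that is entered. Each such constant is the distortion of an admissible system, obtained
by starting in that class. The expected distortion of the original system is an average
of these constants. So $D^*$ is the infimum of the constants over all systems.

For large $\ell$, all $\ell$--blocks outside a set of small $P^\ell$--probability have the
following property. From every initial state, their average distortion is close to one
of the constants, and from a recurrent state it is close to the constant of its class.
On a $P$--normal sequence, the distortion is therefore at least the smallest constant,
with equality if the machine starts in the corresponding class.

(b) Here $\jmath$ is constant, and the law of the walk under $W^T(\cdot|u^T)$ does not
depend on $u^T$. Take $\phi=1$, which suffices by Lemma \ref{bounds}. Then every block is
ordinary, with the same $\Xi$, and (\ref{blockdist}) holds for all blocks.\eop

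In particular, (\ref{hamming}) also gives the least normalized covering radius of an
$s$--state trellis code of rate $R$.

\subsection{The Gaussian Source}

Let $P$ be standard normal, let $\rho(u,v)=(u-v)^2$, and allow any causal measurable
encoder. Then $D=e^{-2R}$, $\lambda=1/(2D)$, $Q=\mathcal N(0,1-D)$,
$B(\cdot|v)=\mathcal N(v,D)$, $\zeta\equiv1$, and
\[
\imath(u,v)=R+\frac{u^2}2-\frac{(u-v)^2}{2D}.
\]
Define $\kappa$ by (\ref{kappa}) with $a(u)=u^2-1$ and $b(v)=v^2-(1-D)$.

\begin{theorem}
For the Gaussian source and every $R=r\ln\beta>0$, the gap $\Delta(\infty,\sd,d)$ is of
order $1/\ln^2\sd+(\ln d)/d$. Moreover,
\[
D^*(\infty,s,\infty)=D\Big(1+\frac{2\kappa+o(1)}{\ln^2s}\Big),\qquad
\frac{\pi^2(1-D^2)}4\le\kappa\le\frac{\pi^2(1-D)}{1+D}.
\]
\end{theorem}

\noindent{\em Proof.}
Direct calculation gives $\sigma^2=1-D$ and $\sigma_U^2=\sigma_V^2=(1-D^2)/2$. The
conditional moments in (L1) and (L2) are affine in $u^2$ and $v^2$, respectively, so both
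properties hold. Step 2 of the lower bound is not needed, since $\kappa>0$. Elsewhere,
finiteness of the alphabets was used in five places.
\begin{enumerate}
\item In Lemma \ref{cells}, use the Ornstein--Uhlenbeck process. It satisfies (\ref{sse})
with $\alpha=1/2$ \cite{Nelson73}. The divergence bound $C\tau t^2$ becomes
$C(\tau+\|V^\tau\|^2)t^2$, so the conclusion loses an additional
$\ln(1+\bE\|V^\tau\|/\sqrt\tau)$. By concavity, the average of this loss over windows and
pasts in (\ref{sumwin}) is bounded, since the average distortion is bounded.

\item In Step 3 of the lower bound, $\max_t|U_t|\le\ln m$ with $\mu$--probability
$1-o(1)$. Also $\max_t|U_t-V_t|\le\ln m$ with probability $1-o(1)$ under $\nu$, and hence
under $\mu$. So we may assume that $\max_t|V_t|\le2\ln m$. Kolmogorov's inequality then
bounds $\max|N^{(m)}|$ and $\max|M^{(m)}|$ by $O(\ln m)$ in probability. This still makes
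the accumulated covariance converge. Lyapunov's condition holds, so (\ref{condclt})
follows.

\item In Appendix B, we have explicitly
\[
\psi_u''(\eta)=\frac{(1-D)^2}{2[1+\eta(1-D)]^2}+\frac{D(1-D)u^2}{[1+\eta(1-D)]^3},
\]
so (\ref{curv}) holds. The variables $\psi'_U(0)$ and $\psi''_U(0)$ have exponential
moments, so (\ref{atyp}) holds. For the Berry--Esseen step, require also that
$\sum_t|u_t|^3\le Cn$, which fails with probability $O(m^{-10})$.

\item In Steps 1 and 2 of the construction, truncate $b(v)$ to $[-m,m]$ and round it to a
multiple of $m^{-2}$. This changes $M^{(m)}$ by $o(1)$ in probability. With partial sums
in place of letter counts, $\omega_t$ again takes $m^{O(1)}$ values. The conditional
invariance principle holds by Lyapunov's condition.

\item At the end of the construction, average over the random trellises instead of using
a union bound. The block is not ordinary, or has no good word, with probability
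$O(m^{-10})$. In that event, bound the distortion by that of one fixed path. Its labels
are independent of the source and have marginals at most $C\cdot Q$. By the
Cauchy--Schwarz inequality, this event contributes $O(Tm^{-5})=o(1)$ per block.\eop
\end{enumerate}

\subsection{Variable--Length Codes}

Return to finite alphabets. Suppose that $x_t$ is a word of a prefix code selected by the
time and the decoder state, in the spirit of \cite{MZ06}, and that only the long--run
expected rate is limited to $R$. For a regular problem, we still have
\begin{equation}\label{vl}
\liminf_{s\to\infty}\ \Delta(\infty,s,\infty)\ln^2s\ge\pi^2\sigma_V^2/2 .
\end{equation}
Thus variable--length coding does not change the order, and it does not change even the
coefficient in (\ref{hamming}).

To prove (\ref{vl}), replace $R$ in the $i$--th term of the walk (\ref{walk}) by the
length of $x_{i+d}$ in nats. Then $\bE S_n\ge-n\epsilon_n-o(n)$, and the first part of
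(\ref{budget}) holds with $o(n)$ in place of $O(1)$. Kraft's inequality gives
(\ref{runup}). Adjoin the word lengths to $V^\tau$ in the definitions of $\mu$ and $\nu$,
and keep the old definition of $N^{(m)}$. The proofs of (\ref{winbudget}), (\ref{tube})
and (\ref{condclt}) are then unchanged.

Given $V^\tau$ and the lengths, the new scaled walk is the last coordinate of $N^{(m)}$
plus a fixed function. By (\ref{condclt}) and (\ref{anderson}) below, the event in
(\ref{tube}) has $\nu$--probability at most $p_L(1+\delta)+o(1)$, for every $\delta>0$.
So $L\kappa'\ge-\ln p_L(1+\delta)$, by (\ref{dp}). Letting $L\to\infty$ and $\delta\to0$
gives (\ref{vl}).

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{bounds}, beginning with the lower bound. The variable
$\imath-\bE(\imath|V)$ has variance $\sigma_V^2$ and is uncorrelated with all functions of
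$V$. We can therefore write $S=S_1+S_2$, where $S_2$ is a Brownian motion of variance
$\sigma_V^2$ per unit time that is independent of $(M,S_1)$. By Anderson's inequality
\cite{Anderson55}, a centered Gaussian measure gives a symmetric convex set at least as
much mass as any of its translates. The set $\{\osc\le y\}$ is symmetric and convex, so
for every continuous $f$,
\begin{equation}\label{anderson}
\Pr\{\osc_{[0,L]}(f+S_2)\le y\}\le p_L(y):=\Pr\{\osc_{[0,L]}S_2\le y\}.
\end{equation}
Given $\delta>0$, a path from $0$ with oscillation at most $y$ lies in one of finitely
many intervals of length $y+\delta$. The principal Dirichlet eigenvalue of an interval
then gives
\[
\liminf_{L\to\infty}\Big[-\frac1L\ln p_L(y)\Big]\ge\frac{\pi^2\sigma_V^2}{2y^2}.
\]
By Jensen's inequality and (\ref{anderson}),
$\kappa(L,\phi)\ge-\ln\bE_\gamma[\phi\,1\{\osc S\le1\}]\ge-\ln p_L(1)$. This proves the
lower bound.

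For the upper bound, (L1) shows that $S$ is a linear function of $A$ plus an independent
Brownian motion of variance $\sigma_U^2$ per unit time. Let $\vartheta(x)=-\pi\tan\pi x$,
and solve
\[
d\tilde S=\sigma^2\vartheta(\tilde S)\,dt+dS,\qquad\tilde S(0)=0 .
\]
The solution is Brownian motion conditioned to remain forever in $(-\frac12,\frac12)$. By
It\^o's formula, $\ln\cos\pi\tilde S$ has drift
$\frac{\sigma^2}2[\vartheta^2(\tilde S)-\pi^2]$. It starts at zero and is nonpositive, so
localization gives $\bE\int_0^L\vartheta^2(\tilde S)\,dt\le\pi^2L$.

Attribute the whole drift to the component of $S$ that is independent of $A$. By
Girsanov's theorem, the divergence of the law of $(A,\tilde S)$ from that of $(A,S)$ is
at most
\[
\frac{\sigma^4}{2\sigma_U^2}\,\bE\int_0^L\vartheta^2(\tilde S)\,dt
\le\frac{\pi^2\sigma^4L}{2\sigma_U^2}.
\]
The two laws have the same $A$--marginal, and the first is carried by $\{\osc S\le1\}$.
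So the divergence is at least $\bE[-\ln\gamma(\osc S\le1|A)]=\kappa(L,1)$.\eop

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

We prove Lemma \ref{steer}. Let
$\psi_u(\eta)=\ln\sum_vW(v|u)e^{\eta[\imath(u,v)-R]}$. There is $\eta_0>0$ such that
\begin{equation}\label{curv}
\tfrac12\psi_u''(0)\le\psi_u''(\eta)\le2\psi_u''(0)\qquad
\text{for all $u$ and all }|\eta|\le\eta_0 .
\end{equation}
Consider first a segment of length $n\in[m^{3/2},m^2]$. Put
$e_k=\sum_{t\le k}\psi'_{u_t}(0)$, and call $u^n$ typical if
\[
\max_{k\le n}|e_k|\le\delta m/4,\qquad
\tfrac12\sigma_U^2n\le\sum_{t\le n}\psi''_{u_t}(0)\le2\sigma_U^2n .
\]
We have $\bE\psi'_U(0)=0$ and $\bE\psi''_U(0)=\sigma_U^2$. The maximal form of the Chernoff
bound therefore gives
\begin{equation}\label{atyp}
\Pr\{U^n\text{ is not typical}\}\le C\exp(-cm^2/n).
\end{equation}

Let $u^n$ be typical and let $|z|\le2m$. By (\ref{curv}), there is $\eta$ with
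$|\eta|\le Cm/n$ and $\sum_t\psi'_{u_t}(\eta)=z$. Let $W_\eta$ be the law proportional to
$e^{\eta S_n}W^n(\cdot|u^n)$. Under $W_\eta$, the increments of $S$ are independent, and
their total variance lies between $\sigma_U^2n/4$ and $4\sigma_U^2n$. Denote the mean of
$S_k$ by $\bar S_k$. The difference $\bar S_k-e_k$ moves monotonically from $0$ to
$z-e_n$. So $\bar S_k$ stays within $\delta m/2$ of the interval between $0$ and $z$.
Finally, $\sum_t\psi_{u_t}(\eta)\ge\eta e_n$ by convexity. Hence, on $\{|S_n|\le3m\}$,
\begin{equation}\label{tilt}
\frac{dW^n}{dW_\eta}\ge e^{-\eta(S_n-e_n)}\ge\exp(-Cm^2/n).
\end{equation}

For part (a), suppose that $4\sigma_U\sqrt n\le\delta m/4$. By Kolmogorov's inequality,
the event $\max_k|S_k-\bar S_k|\le\delta m/4$ has $W_\eta$--probability at least $3/4$. By
(\ref{tilt}), it has $W^n$--probability at least $\frac34\exp(-Cm^2/n)$. On this event,
the walk ends within $\delta m/4$ of $z$, and it stays within $3\delta m/4$ of the
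interval between $0$ and $z$.

Now cut a segment of length $\lceil Lm^2\rceil$ into $J$ nearly equal parts. If
$J_0\le J\le\ln^2m$, for a suitable constant $J_0$, the preceding estimate applies to each
part. By (\ref{atyp}), all parts are typical except with probability $CJe^{-cJ}$. Steer to
$z$ in the first part, and steer back to $z$ in each later part. This realizes
$\calE(z,\delta m)$ at a total cost of at most $CJ^2$. Adjusting the constants covers
$J<J_0$ and proves (a).

For part (b), the maximal Chernoff bound and (\ref{curv}) give
\[
W_\eta\Big\{\max_k|S_k-\bar S_k|>\delta m/2\Big\}\le2\exp(-cm^2/n).
\]
Choose $c_1$ so small that this bound and (\ref{atyp}) are both $O(m^{-10})$ for
$n\le2c_1m^2/\ln m$. By the Berry--Esseen theorem,
\[
W_\eta\{|S_n-z|\le\ln m\}\ge\frac{c\ln m-C}{\sqrt n}\ge\frac2m .
\]
Thus $W_\eta(\calE(z,\ln m))\ge1/m$. Since $n\ge c_1m^2/\ln m$, (\ref{tilt}) bounds the
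steering cost by $C_1\ln m$.\eop

\end{document}
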